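\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\def\I{\mathbb I}
\def\F{\mathbb F}
\def\Sb{\mathbb S}
\def\T{\mathbb T}
\def\X{\mathbb X}
\def\cL{\mathcal L}
\def\cQ{\mathcal Q}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{Negative and positive association in the open ASEP\\ via a $q$-commutation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
The open asymmetric simple exclusion process (ASEP) is a system of particles on $N$ sites, coupled to two reservoirs and specified by five rates. In the symmetric case its stationary law is known to be negatively associated. We determine the type of dependence in the asymmetric case, for every $N$ and all rates. For an explicit number $\kappa$, the stationary law is negatively associated if and only if $\kappa\ge0$, and it is positively associated if and only if $\kappa\le0$. In particular, it is negatively associated in the whole fan region, and it satisfies the FKG lattice condition whenever the current flows towards the denser reservoir. We solve the $q$-commutation equation of the matrix ansatz in the algebra $\cQ$ of polynomial sequences and express the stationary law through a moment functional of the little $q$-Jacobi polynomials. This functional need not be nonnegative, and the type of dependence is decided by the sign of a Hankel determinant of its polynomial modifications.\\

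\underline{Key words}: exclusion process, negative association, FKG inequality, algebra of polynomial sequences, $q$-commutation equation, moment functional

\section{Introduction and preliminaries}
\noindent Fix $N\ge2$ and consider a continuous-time Markov chain on configurations $\eta\in\{0,1\}^N$, where $\eta_i=1$ means that site $i$ holds a particle. A particle jumps to a vacant neighbouring site at rate $1$ to the right and at rate $q$ to the left. At site $1$ particles enter at rate $\alpha$ and leave at rate $\gamma$. At site $N$ they leave at rate $\beta$ and enter at rate $\delta$. We assume that
\[
0\le q<1,\qquad \alpha,\beta>0,\qquad \gamma,\delta\ge0 .
\]
(The case $q>1$ is reduced to $q<1$ by reflecting the lattice and rescaling time.) This chain is the open ASEP. It is irreducible, and we denote its stationary law by $\mu$.

\begin{definition}
A probability measure on $\mathbb Z^n$ is \emph{associated} if $\Cov(F,G)\ge0$ for all bounded increasing functions $F,G$. It is \emph{negatively associated} if $\Cov(F,G)\le0$ whenever such $F,G$ depend on disjoint sets of coordinates. A measure $\nu$ on $\{0,1\}^n$ satisfies the \emph{lattice condition} if
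\[
\nu(\eta\vee\eta')\,\nu(\eta\wedge\eta')\ge\nu(\eta)\,\nu(\eta')\qquad\text{for all }\eta,\eta'.
\]
A \emph{tilt} of $\nu$ is a probability measure proportional to $\nu(\eta)\prod_it_i^{\eta_i}$ with all $t_i>0$.
\end{definition}
\noindent Conditioning on the states of some sites is a limit of tilts. The lattice condition is preserved by tilts and implies association \cite{FKG}. No comparable local criterion is known for negative association, see \cite{JP} and \cite{Pem}.

For the symmetric process, $q=1$, the picture is complete. Spohn \cite{Spohn} found that the stationary correlations are negative and of long range. Borcea, Br\"and\'en and Liggett \cite{BBL} proved that symmetric exclusion preserves real stability of the generating polynomial, a property which implies negative association of all tilts. Reservoirs are treated in \cite{Wag} and \cite{BLV}. This method is not available for $q<1$, because the generating polynomial of $\mu$ need not be stable, see Example \ref{ex} below.

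To describe what is known for $q<1$ we use the standard parametrization
\begin{equation}\label{par}
\alpha=\tfrac{1-q}{(1+c)(1-v)},\quad \gamma=cv\alpha,\quad \beta=\tfrac{1-q}{(1+a)(1-u)},\quad \delta=au\beta,
\end{equation}
where $a,c\ge0$ and $u,v\in[0,1)$. Thus $c$ and $-v$ are the roots of $\alpha s^2-(1-q-\alpha+\gamma)s-\gamma$, and similarly for $a$ and $-u$. In the notation of \cite{BW17}, $(A,B,C,D)=(a,-u,c,-v)$. The effective densities of the left and right reservoirs are $\rho_L=\frac1{1+c}$ and $\rho_R=\frac a{1+a}$. The set $ac<1$, where $\rho_L>\rho_R$, is called the fan region, and the set $ac>1$ is called the shock region.

Exact expressions for correlation functions were derived in \cite{DE} and \cite{UW}. Derrida, Lebowitz and Speer \cite{DLS} found that, compared with a product measure, macroscopic fluctuations are suppressed in the fan region and enhanced in the shock region. Limiting covariances were computed in \cite{DEL} and \cite{DELO}. Very recently Schmid and Yang \cite{SY2}, \cite{SY3} described the correlations on the line $a=c>1$ and proved moderate deviation estimates in a part of the fan region. One case of negative association follows from work on matroids. If $q=\gamma=\delta=0$ and $\alpha=\beta=1$, then $\mu$ is a marginal of the uniform law on Dyck paths \cite{DS}, to which \cite{CTY} and \cite{FM} apply.

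These results lead to the question of when $\mu$ is negatively associated and when it is associated. To our knowledge this question has been open, even for the signs of the covariances $\Cov(\eta_i,\eta_j)$ at general rates and finite $N$. The purpose of this paper is to answer it.

Our method has some resemblance to that of Weso\l{}owski and Zi\k{e}ba \cite{WZ}, who built on \cite{BW15}. To find the generators of quadratic harnesses, they solve a $q$-commutation equation in an algebra $\cQ$ of polynomial sequences. They express the solution through the moment functional of a parameter-dependent system of orthogonal polynomials, and only at the end do they ask whether this functional is nonnegative. We write our argument in the same algebra. The matrix ansatz \cite{DEHP} is an equation of the same kind, see \cite{BW17}, and its solution in $\cQ$ leads to a functional $\cL_z$ which is useful also where it has no positive representing measure. In \cite{WZ} the functional has to be nonnegative. Here its failure to be nonnegative is the source of positive correlations. We show that, for every polynomial $\chi$ which the process can produce, the Hankel determinant of order two of $f\mapsto\cL_z(\chi f)$ has one and the same sign. Up to a positive factor, this determinant is the first off-diagonal coefficient in the corresponding three-term recurrence.

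Some ingredients are borrowed. Our solution of the commutation equation is a polynomial form of the bidiagonal representations of \cite{San} and \cite{ED}. Its expansion over a second layer of variables follows \cite{DS}, \cite{BLD} and \cite{Bryc}. Polynomials with geometrically separated zeros are studied in \cite{Lam}. The passage from pairs of sites to negative association is due to Feder and Mihail \cite{FM}.

The answer is the following.
\begin{theorem}\label{main}
Let $\mu$ be the stationary law of the open ASEP on $N\ge2$ sites, and let
\begin{equation}\label{kappa}
\kappa:=(1-ac)\Big(1-\frac{\gamma\delta}{\alpha\beta}\,q^{N-1}\Big).
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item If $\kappa\ge0$, then $\mu$ and all its tilts are negatively associated.
\item If $\kappa\le0$, then $\mu$ satisfies the lattice condition. Hence $\mu$ and all its tilts are associated.
\item The law $\mu$ is a product measure if and only if $\kappa=0$.
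\end{enumerate}
Consequently, $\mu$ is negatively associated if and only if $\kappa\ge0$, and it is associated if and only if $\kappa\le0$.
\end{theorem}
\noindent That $\mu$ is a product measure for $\kappa=0$ is classical. Throughout we write $(w;q)_n=\prod_{j=0}^{n-1}(1-wq^j)$ and
\[
z:=ac,\qquad \omega:=uv,\qquad\text{so that}\qquad \kappa=(1-z)(1-\omega zq^{N-1}).
\]
Since $\omega q^{N-1}<1$, we have $\kappa\le0$ exactly when $z\ge1$ and $\omega zq^{N-1}\le1$.

Section \ref{s2} contains the solution of the commutation equation and the resulting formula for $\mu$. In Section \ref{s3} we determine the sign of the Hankel determinant. Section \ref{s4} deals with the range in which the functional is a positive measure. Theorem \ref{main} is proved in Section \ref{s5}, and some consequences are collected in Section \ref{s6}. The version of the Feder--Mihail argument that we need is proved in the Appendix.

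\section{The matrix ansatz in the algebra $\cQ$}\label{s2}
In Sections \ref{s2}--\ref{s4} we assume that
\begin{equation}\label{gen}
q,u,v\in(0,1),\qquad a,c>0 .
\end{equation}
The elements of $\cQ$ are sequences $\mathbb P=(P_0,P_1,\ldots)$ of polynomials in $x$. Such a sequence is identified with the linear map $x^n\mapsto P_n$, and the product in $\cQ$ is the composition of maps. We need
\[
\I=(1,x,x^2,\ldots),\qquad \F=(x,x^2,x^3,\ldots),\qquad \Sb=(1,qx,q^2x^2,\ldots).
\]
The element $\Sb$ is invertible and $\Sb\F=q\F\Sb$. For $\eta,\xi\in\{0,1\}$ put
\[
\T_{\eta\xi}:=(\I-u^\eta v^\xi\F)\,\Sb^{\eta+\xi-1},\qquad\text{that is,}\qquad (\T_{\eta\xi}f)(x)=(1-u^\eta v^\xi x)\,f(q^{\eta+\xi-1}x),
\]
and define
\[
\X_1:=\T_{10}+a\T_{11},\qquad \X_0:=\T_{01}+a^{-1}\T_{00}.
\]

\begin{lemma}\label{comm}
We have
\begin{equation}\label{qcom}
\X_1\X_0-q\X_0\X_1=(1-q)(\X_0+\X_1)\qquad\text{and}\qquad(\beta\X_1-\delta\X_0)1=1-q .
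\end{equation}
\end{lemma}
\begin{proof}
The relation $\Sb\F=q\F\Sb$ gives
\begin{gather*}
\T_{11}\T_{01}-q\T_{01}\T_{11}=(1-q)\T_{11},\qquad \T_{10}\T_{00}-q\T_{00}\T_{10}=(1-q)\T_{00},\\
\T_{11}\T_{00}-q\T_{00}\T_{11}=(1-q)(\I-\omega\F^2).
\end{gather*}
The elements $\T_{10}$ and $\T_{01}$ commute, and $\T_{10}\T_{01}+\I-\omega\F^2=\T_{10}+\T_{01}$. Together these identities give the first formula. Next,
\[
\X_11=1+a-u(1+av)x,\qquad a\X_01=1+a-(1+av)x.
\]
So $(\X_1-au\X_0)1=(1+a)(1-u)$, and the second formula follows from \eqref{par}.
\end{proof}
\noindent Substituting $\X_1=\I+\sqrt{1-q}\,\mathbb H$ and $\X_0=\I+\sqrt{1-q}\,\T$ turns the first formula into $\mathbb H\T-q\T\mathbb H=\I$, the basic instance of the commutation relation in \cite{WZ}.

The moment functional $\cL_z$ of the little $q$-Jacobi polynomials with parameters $z/q$ and $\omega/q$, see \cite[Section 14.12]{KLS}, has moments $(z;q)_k/(\omega z;q)_k$. We clear the denominators. For any $z>0$ define $\cL_{n,z}$ on polynomials of degree at most $n$ by
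\[
\cL_{n,z}(x^k):=(z;q)_k\,(\omega zq^k;q)_{n-k},\qquad 0\le k\le n .
\]
Thus $\cL_{n,z}=(\omega z;q)_n\cL_z$ whenever $\cL_z$ is defined.

\begin{lemma}\label{fun}
Let $z>0$.
\begin{enumerate}[label=(\roman*)]
\item If $\deg f\le n$, then $\cL_{n+1,z}(f)=(1-\omega zq^n)\cL_{n,z}(f)$ and $\cL_{n+1,z}(xf)=(1-z)\cL_{n,qz}(f)$.
\item If $\deg f<n$, then $\cL_{n,z}\big((1-x)f(x)\big)=z\,\cL_{n,z}\big((1-\omega x)f(qx)\big)$.
\item If $\deg f+\deg g<n$, then $\cL_{n,z}(g\,\T_{\eta\xi}f)=z^{1-\eta-\xi}\cL_{n,z}(f\,\T_{1-\xi,1-\eta}\,g)$.
\item If $\lambda_1,\ldots,\lambda_n>0$ and $z'=q^{1-n}/(\omega z)$, then
\[
\cL_{n,z}\Big(\prod_i(1-\lambda_ix)\Big)=z^nq^{\binom n2}\lambda_1\cdots\lambda_n\,\cL_{n,z'}\Big(\prod_i\big(1-\tfrac{\omega}{\lambda_i}x\big)\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate for monomials. Let $m_k=\cL_{n,z}(x^k)$. For $f=x^k$, part (ii) is the identity $(1-zq^k)m_k=(1-\omega zq^k)m_{k+1}$. Part (iii) is trivial for $\eta\ne\xi$. For $\eta=\xi=0$ it is (ii) applied to $g(x)f(x/q)$, and for $\eta=\xi=1$ it is the same identity with $f$ and $g$ exchanged.

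For (iv) note that
\[
\cL_{n,z'}(x^{n-k})=\prod_{j=k}^{n-1}\Big(1-\frac1{\omega zq^j}\Big)\prod_{j=0}^{k-1}\Big(1-\frac1{zq^j}\Big)=(-z)^{-n}\omega^{k-n}q^{-\binom n2}m_k .
\]
It remains to expand $\prod_i(1-\lambda_ix)$ and $\prod_i(\lambda_i-\omega x)$ in the elementary symmetric functions of the $\lambda_i$.
\end{proof}

For $\eta,\xi\in\{0,1\}^N$ put
\begin{equation}\label{lam}
h_i:=\sum_{j\le i}(\eta_j+\xi_j-1),\qquad \lambda_i:=u^{\eta_i}v^{\xi_i}q^{h_{i-1}},
\end{equation}
and, with $z=ac$,
\begin{equation}\label{Pi}
\Pi(\eta,\xi):=a^{h_N}\cL_{N,z}\big(\T_{\eta_1\xi_1}\cdots\T_{\eta_N\xi_N}1\big)=a^{h_N}\cL_{N,z}\Big(\prod_{i=1}^N(1-\lambda_ix)\Big).
\end{equation}

\begin{corollary}\label{stat}
The function $\eta\mapsto\sum_\xi\Pi(\eta,\xi)$ is a constant multiple of $\mu$.
\end{corollary}
\begin{proof}
We have $\sum_\xi\Pi(\eta,\xi)=\cL_{N,z}(\X_{\eta_1}\cdots\X_{\eta_N}1)$. The matrix ansatz \cite{DEHP} states the following. Suppose that \eqref{qcom} holds and that a linear functional $\cL$ satisfies $\cL\circ(\alpha\X_0-\gamma\X_1)=(1-q)\cL$. Then the numbers $\cL(\X_{\eta_1}\cdots\X_{\eta_N}1)$ solve the balance equations of the open ASEP.

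Assume first that $\omega zq^k\ne1$ for all $k\ge0$, and take $\cL=\cL_z$. Lemma \ref{fun}(iii) with $g=1$ gives
\[
\cL_z(\X_0f)=\cL_z\big((1-vx+c(1-\omega x))f\big),\qquad \cL_z(\X_1f)=\cL_z\big((1-ux+c^{-1}(1-x))f\big).
\]
Hence $\cL_z\circ(\X_0-cv\X_1)=(1+c)(1-v)\cL_z$, which is the required relation by \eqref{par}. The balance equations for the remaining values of $z$ follow by continuity in $c$.
\end{proof}
\noindent We will see in Corollary \ref{pos} that $\Pi>0$, so the constant is positive.

\section{The sign of the Hankel determinant}\label{s3}
For a finite multiset $\Lambda$ of positive numbers write
\[
\chi_\Lambda(x):=\prod_{\lambda\in\Lambda}(1-\lambda x),\qquad P_\Lambda(z):=\cL_{|\Lambda|,z}(\chi_\Lambda).
\]
The sum of multisets is denoted by $+$. Then $\T_{\eta\xi}\chi_\Lambda=\chi_{T_{\eta\xi}\Lambda}$, where
\[
T_{\eta\xi}\Lambda:=\{u^\eta v^\xi\}+q^{\eta+\xi-1}\Lambda .
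\]

\begin{definition}
A multiset $\Lambda$ is \emph{admissible} if for every integer $k\ge0$:
\begin{enumerate}[label=(A\arabic*)]
\item if some element of $\Lambda$ is larger than $q^{-k}$, then $q^{-k}\in\Lambda$;
\item if some element of $\Lambda$ is smaller than $\omega q^{k}$, then $\omega q^{k}\in\Lambda$.
\end{enumerate}
Let $K$ be a multiset such that $K+\Lambda$ is admissible. We write $\Lambda\succeq_K\Lambda'$ if $\Lambda'$ is obtained from $\Lambda$ by finitely many moves $C+\{\lambda\}\to C+\{\lambda'\}$ in which $\lambda\ge\lambda'$ and the multisets $K+C$, $K+C+\{\lambda\}$, $K+C+\{\lambda'\}$ are admissible. For $K=\emptyset$ we write $\succeq$.
\end{definition}
\noindent Admissibility does not depend on multiplicities, and it is preserved by sums. Every multiset contained in $[\omega,1]$ is admissible. Also, $\Lambda\succeq_K\Lambda'$ implies $K+\Lambda\succeq K+\Lambda'$.

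\begin{lemma}\label{chain}
Let $\Lambda$ be admissible and $\eta,\xi\in\{0,1\}$. Then:
\begin{enumerate}[label=(\roman*)]
\item $q^{-1}\Lambda\succeq_{\{1\}}\Lambda$ and $\Lambda\succeq_{\{\omega\}}q\Lambda$;
\item $T_{\eta\xi}\Lambda$ is admissible, and $T_{00}\Lambda\succeq T_{\eta\xi}\Lambda\succeq T_{11}\Lambda$;
\item if $\Lambda\succeq\Lambda'$, then $T_{\eta\xi}\Lambda\succeq T_{\eta\xi}\Lambda'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Lambda=\{\lambda_1\ge\dots\ge\lambda_n\}$. To pass from $q^{-1}\Lambda$ to $\Lambda$ we replace $\lambda_l/q$ by $\lambda_l$ for $l=1,\ldots,n$ in turn. We have to check that
\[
C:=\{1\}+\{\lambda_l:l\le j\}+\{\lambda_l/q:l>j'\}
\]
is admissible whenever $j'\in\{j,j+1\}$. We first observe that
\begin{equation}\label{obs}
y\in\Lambda\ \text{ and }\ qy\in\Lambda\quad\Longrightarrow\quad y\in C .
\end{equation}
Indeed, if $y=\lambda_s$ and $qy=\lambda_{s'}$, then $s<s'$, so $s\le j$ or $s'>j'$.

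Condition (A1) holds for $k=0$, since $1\in C$. Let $k\ge1$. If $\lambda_l>q^{-k}$ with $l\le j$, then $q^{-k},q^{1-k}\in\Lambda$ and \eqref{obs} applies. If $\lambda_l/q>q^{-k}$ with $l>j'$, then $q^{1-k}=\lambda_s$ for some $s>l$, so $q^{-k}\in C$.

We turn to (A2). If $\lambda_l<\omega q^k$ with $l\le j$, then $\omega q^k=\lambda_s$ for some $s<l$, so $\omega q^k\in C$. If $\lambda_l/q<\omega q^k$, then $\omega q^k,\omega q^{k+1}\in\Lambda$ and \eqref{obs} applies.

This proves the first relation in (i). The map $\lambda\mapsto\omega/\lambda$ exchanges (A1) with (A2) and reverses the order, so it yields the second relation.

By (i), for $\lambda\in\{u,v\}\subset[\omega,1]$,
\[
\{1\}+q^{-1}\Lambda\ \succeq\ \{1\}+\Lambda\ \succeq\ \{\lambda\}+\Lambda\ \succeq\ \{\omega\}+\Lambda\ \succeq\ \{\omega\}+q\Lambda ,
\]
which gives (ii). Finally, $T_{\eta\xi}$ maps a move with common part $C$ to a move with common part $T_{\eta\xi}C$, and it preserves admissibility by (ii). This gives (iii).
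\end{proof}

\begin{lemma}\label{zeros}
If $\Lambda$ is admissible, then
\begin{equation}\label{form}
P_\Lambda(z)=Cz^s\prod_{j=1}^m\Big(1+\frac z{x_j}\Big),\qquad C>0,\quad x_j>0,\quad x_{j+1}>x_j/q .
\end{equation}
\end{lemma}
\begin{proof}
We start from $P_\emptyset=1$ and add the elements of $\Lambda$ one at a time. First we add those in $[\omega,1]$, then those above $1$ in increasing order, and then those below $\omega$ in decreasing order.

Suppose that $n$ elements have been added and that the current polynomial $P$ has the form \eqref{form}. Put $e:=n-\deg P$. By Lemma \ref{fun}(i), adding $\lambda$ produces
\[
\widetilde P(z)=(1-\omega zq^n)P(z)-\lambda(1-z)P(qz)=:z^sR(z),\qquad\deg R\le m+1 .
\]
The constant term of $R$ is a positive multiple of $q^{-s}-\lambda$. The coefficient of $z^{m+1}$ in $R$ is a positive multiple of $\lambda-\omega q^e$. Thus $s$ and $e$ never decrease along the construction. Moreover, $s$ increases when $\lambda=q^{-s}$, and $e$ increases when $\lambda=\omega q^e$.

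We claim that $\omega q^e\le\lambda\le q^{-s}$. If $\lambda>q^{-s}$, then by (A1) the numbers $1,q^{-1},\ldots,q^{-s}$ were added before $\lambda$, in this order. By induction on $k$, the order of the zero at the origin exceeds $k$ once $q^{-k}$ has been added. For $k=s$ this is a contradiction. The lower bound follows in the same way from (A2).

So both extreme coefficients of $R$ are nonnegative. They do not both vanish, because $\omega<1$. This settles the case $m=0$.

Let $m\ge1$. Since $x_{j-1}<qx_j$ and $x_j/q<x_{j+1}$, the numbers $R(-x_j)$ and $R(-x_j/q)$ are nonzero and have the sign $(-1)^j$. Hence $R$ has zeros $-\widetilde x_j$ with $\widetilde x_1\in[0,x_1)$ and $\widetilde x_j\in(x_{j-1}/q,x_j)$ for $2\le j\le m$. If $\deg R=m+1$, there is one more zero, with $\widetilde x_{m+1}>x_m/q$. These zeros exhaust the degree of $R$, and $\widetilde x_{j+1}>x_j/q>\widetilde x_j/q$. Finally, $R(-x_1)<0$ and $R$ has exactly one zero to the right of $-x_1$, so $R>0$ on $(0,\infty)$. Therefore $\widetilde P$ has the form \eqref{form}.
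\end{proof}

Lemma \ref{chain}(ii) shows that the multiset of the $\lambda_i$ in \eqref{lam} is admissible. Together with Corollary \ref{stat} and Lemma \ref{zeros} this gives the following.
\begin{corollary}\label{pos}
The function $\Pi$ is strictly positive. After normalization, its $\eta$-marginal is $\mu$.
\end{corollary}

\begin{theorem}\label{hankel}
Let $\Lambda$ be admissible with $|\Lambda|=N-2$, and let $m_k:=\cL_{N,z}(x^k\chi_\Lambda)$. Then $m_0m_2-m_1^2$ is a positive multiple of $\kappa$.
\end{theorem}
\begin{proof}
Write $P=P_\Lambda$ and $\kappa':=(1-qz)(1-\omega zq^{N-2})$. Two applications of Lemma \ref{fun}(i) give
\begin{gather*}
m_0=(1-\omega zq^{N-1})(1-\omega zq^{N-2})P(z),\\
m_1=\kappa P(qz),\qquad m_2=(1-z)(1-qz)P(q^2z).
\end{gather*}
Therefore
\[
m_0m_2-m_1^2=\kappa\,P(qz)^2\,(\kappa'\varrho-\kappa),\qquad \varrho:=\frac{P(z)P(q^2z)}{P(qz)^2},
\]
and we have to show that $\kappa'\varrho>\kappa$.

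The function $\varphi(y)=\frac{1+qy}{1+y}$ is decreasing on $(0,\infty)$, with values in $(q,1)$. By \eqref{form},
\[
\varrho=\prod_{j=1}^m\frac{\varphi(qz/x_j)}{\varphi(z/x_j)}\ge1 .
\]
Since $qz/x_j>z/x_{j+1}$, we have $\varphi(qz/x_j)\le\varphi(z/x_{j+1})$. So for $m\ge1$ the product is at most $\varphi(qz/x_m)/\varphi(z/x_1)$. Hence $1\le\varrho\le1/q$.

Now $\kappa'-\kappa=z(1-q)(1-\omega q^{N-2})>0$. This proves the claim if $\kappa'\ge0$. It also proves it for $N=2$, where $\varrho=1$. If $\kappa'<0$ and $N\ge3$, then $1/q<z<q^{2-N}/\omega$, and
\[
\kappa'\varrho\ge\frac{\kappa'}q=-\Big(z-\frac1q\Big)(1-\omega zq^{N-2})>-(z-1)(1-\omega zq^{N-1})=\kappa .\qedhere
\]
\end{proof}

\begin{corollary}\label{rect}
Let $\kappa\le0$, $\Lambda\succeq_K\Lambda'$, $M\succeq_KM'$ and $|K|+|\Lambda|+|M|=N$. Then
\[
P_{K+\Lambda+M}(z)\,P_{K+\Lambda'+M'}(z)\le P_{K+\Lambda+M'}(z)\,P_{K+\Lambda'+M}(z).
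\]
\end{corollary}
\begin{proof}
Suppose first that each relation consists of one move, say $C+\{\lambda\}\to C+\{\lambda'\}$ and $C'+\{\nu\}\to C'+\{\nu'\}$. The multiset $K+C+C'$ is admissible and has $N-2$ elements. Let $m_k$ be as in Theorem \ref{hankel} for this multiset. The left side minus the right side equals
\[
(\lambda-\lambda')(\nu-\nu')(m_0m_2-m_1^2)\le0 .
\]
In general we multiply these inequalities over all pairs of moves. All the values involved are positive by Lemma \ref{zeros}, so the intermediate ones cancel.
\end{proof}

\section{The functional as a positive measure}\label{s4}
Let $0<z<1$ and $w_r:=(\omega;q)_r/(q;q)_r$. By the $q$-binomial theorem, $\cL_{N,z}(f)$ is a positive multiple of $\sum_{r\ge0}w_rz^rf(q^r)$. We read $r$ as the starting height of a path, and put $r_i=r_0+h_i$.

We need a slightly more general model. Let $t_i,s_i>0$, and let $f,g$ be positive log-concave sequences on $\{0,1,\ldots\}$. To a path with all $r_i\ge0$ we assign the weight
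\begin{equation}\label{Q}
Q(r_0,\eta,\xi):=w_{r_0}\,g(r_0)f(r_N)\prod_{i=1}^Nt_i^{\eta_i}s_i^{\xi_i}\big(1-u^{\eta_i}v^{\xi_i}q^{r_{i-1}}\big),
\end{equation}
and we assume that the total weight is finite. The restriction $r_i\ge0$ is automatic, because a step from $0$ to $-1$ has weight zero.

One step with parameters $t,s$ is described by the tridiagonal matrix
\[
(Lf)(r)=A_rf(r-1)+B_rf(r)+C_rf(r+1),
\]
where
\[
A_r=1-q^r,\qquad B_r=t(1-uq^r)+s(1-vq^r),\qquad C_r=ts(1-\omega q^r).
\]
We write $L=L^0+L^1$, splitting the steps either according to the value of $\eta$ or according to the value of $\xi$. A nonnegative matrix is called $TP_2$ if all its $2\times2$ minors are nonnegative, and $RR_2$ if they are all nonpositive.

\begin{lemma}\label{step}
Let $f$ be positive and log-concave. Then:
\begin{enumerate}[label=(\roman*)]
\item $L$ is $TP_2$;
\item $Lf$ is positive and log-concave;
\item for either splitting, $L^1f/L^0f$ is nonincreasing.
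\end{enumerate}
\end{lemma}
\begin{proof}
Put $y=q^r$.

(i) As $L$ is tridiagonal, it suffices to show that $B_rB_{r+1}\ge C_rA_{r+1}$. Keeping only the terms with $ts$, we need
\[
(1-uy)(1-qvy)+(1-vy)(1-quy)\ge(1-uvy)(1-qy).
\]
Both sides are affine in $u$ and in $v$, and the inequality is clear for $u,v\in\{0,1\}$.

(ii) Let $r\ge1$, $X=f(r-1)/f(r)$ and $Y=f(r+1)/f(r)$. Then $p:=XY\le1$. Also $f(r+2)\le Y^2f(r)$, and $f(r-2)\le X^2f(r)$ for $r\ge2$, while $A_0=0$. So it suffices to prove that
\begin{equation}\label{lc}
(A_rX+B_r+C_rY)^2\ge(A_{r-1}X^2+B_{r-1}X+C_{r-1})(A_{r+1}+B_{r+1}Y+C_{r+1}Y^2).
\end{equation}
Each of $A,B,C$ is a positive multiple of a sequence $1-\lambda q^r$ with $\lambda\in[0,1]$. Any two such sequences $U,V$ satisfy
\begin{equation}\label{sync}
2U_rV_r\ge U_{r-1}V_{r+1}+U_{r+1}V_{r-1},
\end{equation}
because for the parameters $\lambda,\lambda'$ the difference equals $(\lambda+\lambda')(q+q^{-1}-2)y$.

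Expand both sides of \eqref{lc} and replace $XY$ by $p$. By \eqref{sync} and $p\le1$, the coefficients of $X^2$, $X$, $Y$, $Y^2$ on the left are at least those on the right. It remains to show that
\[
B_r^2+2A_rC_rp\ge C_{r-1}A_{r+1}+B_{r-1}B_{r+1}p+A_{r-1}C_{r+1}p^2 .
\]
The difference of the two sides is concave in $p$, and it is nonnegative at $p=1$ by \eqref{sync}. At $p=0$ we use $B_r^2\ge4ts(1-uy)(1-vy)$, so we need
\[
4(1-uy)(1-vy)\ge(1-uvy/q)(1-qy).
\]
Again it is enough to take $u,v\in\{0,1\}$. The case $u=v=0$ is clear. If $u\ne v$, then $y\le q$ gives $1-qy\le1-y^2\le2(1-y)$. If $u=v=1$, we use $(1-y)^2\ge(1-y/q)(1-qy)$.

(iii) By symmetry we may split according to $\eta$. Let $\varrho_r=f(r+1)/f(r)$ and $\varrho_{-1}=\varrho_0$. This sequence is nonincreasing, and
\[
\frac{L^1f(r)}{L^0f(r)}=t\,\Phi(q^r,\varrho_r,\varrho_{r-1}),\qquad \Phi(y,\varrho,\varrho'):=\frac{1-uy+s(1-\omega y)\varrho}{(1-y)/\varrho'+s(1-vy)} .
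\]
The function $\Phi$ is nondecreasing in $\varrho$ and in $\varrho'$. Moreover,
\[
\Phi(y,\varrho,\varrho)=\varrho\,\frac{1-uky}{1-ky},\qquad k=\frac{1+vs\varrho}{1+s\varrho}<1,
\]
is nondecreasing in $y\in[0,1]$. Therefore
\[
\Phi(y,\varrho_r,\varrho_{r-1})\ge\Phi(y,\varrho_r,\varrho_r)\ge\Phi(qy,\varrho_r,\varrho_r)\ge\Phi(qy,\varrho_{r+1},\varrho_r).\qedhere
\]
\end{proof}

We regard $Q$ as a measure on the vectors
\begin{equation}\label{vec}
(r_0,\eta_1,\xi_1,\ldots,\eta_N,\xi_N,-r_N).
\end{equation}
The coordinates of every such vector sum to $N$.

\begin{lemma}\label{pairs}
The marginal of $Q$ on any two coordinates of \eqref{vec} is $RR_2$.
\end{lemma}
\begin{proof}
Let $L_i$ be the matrix of step $i$. By Lemma \ref{step}(ii), each $f_i:=L_{i+1}\cdots L_Nf$ is positive and log-concave. For $r'=r+\eta+\xi-1$ we have
\begin{equation}\label{rev}
w_r(1-u^\eta v^\xi q^r)=w_{r'}(1-u^{1-\xi}v^{1-\eta}q^{r'}).
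\end{equation}
So, up to a constant factor, the time-reversed path follows a model of the form \eqref{Q}, in the variables $(1-\xi_i,1-\eta_i)$ and with $f$ and $g$ exchanged. In particular, the total weight of the first $i$ steps ending at height $r$ equals $w_rg_i(r)$, where $g_i$ is positive and log-concave.

Consider two coordinates which do not belong to the same step. Let the first belong to step $i$ and the second to step $j>i$. We put $i=0$ for $r_0$ and $j=N+1$ for $-r_N$.

Let $U(k,r)$ be the weight of the first $i$ steps, given that they end at height $r$ and that the first coordinate equals $k$. Let $V(r,l)$ be the weight of the part of the path after time $j-1$, given that it starts at height $r$ and that the second coordinate equals $l$. By Lemma \ref{step}(iii), $V$ is $RR_2$. By the same lemma for the reversed path, $U$ is $TP_2$. For $i=0$ and for $j=N+1$ these statements are trivial. The marginal equals $UL_{i+1}\cdots L_{j-1}V$, and it is $RR_2$ by Lemma \ref{step}(i) and the Cauchy--Binet formula.

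It remains to consider the pair $(\eta_i,\xi_i)$. Put
\[
\langle\phi\rangle:=\sum_rw_rg_{i-1}(r)f_i(r)\phi(q^r),\qquad G_{\eps\eps'}:=\sum_rw_r(1-\omega q^r)g_{i-1}(r+\eps)f_i(r+\eps').
\]
We drop the factors $t_i^{\eta_i}s_i^{\xi_i}$, which do not affect the sign of the minor. By \eqref{rev}, the weights of $(1,1)$, $(0,0)$, $(1,0)$, $(0,1)$ are then $G_{01}$, $G_{10}$, $\langle1-ux\rangle$, $\langle1-vx\rangle$. Also $\langle1-\omega x\rangle=G_{00}$ and $\langle1-x\rangle=G_{11}$. Every linear functional satisfies
\begin{equation}\label{id}
\langle1-ux\rangle\langle1-vx\rangle=\langle1-\omega x\rangle\langle1-x\rangle+(1-u)(1-v)\langle1\rangle\langle x\rangle .
\end{equation}
Here the last term is positive. The ratios $g_{i-1}(r+1)/g_{i-1}(r)$ and $f_i(r+1)/f_i(r)$ are both nonincreasing, so Chebyshev's sum inequality gives $G_{00}G_{11}\ge G_{01}G_{10}$. Hence $\langle1-ux\rangle\langle1-vx\rangle\ge G_{01}G_{10}$.
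\end{proof}

\begin{corollary}\label{NA}
Let $0<z<1$, and let $\lambda_i$ be given by \eqref{lam}. Every tilt of the measure
\[
(\eta,\xi)\mapsto\cL_{N,z}\Big(\prod_{i=1}^N(1-\lambda_ix)\Big)
\]
on $\{0,1\}^{2N}$ is negatively associated.
\end{corollary}
\begin{proof}
Up to a constant factor, such a tilt is the $(\eta,\xi)$-marginal of \eqref{Q} with $g(r)=z^r$ and $f=1$. Consider the restriction of this $Q$ to a finite box, that is, to a product of intervals in the coordinates \eqref{vec}. Up to constant factors, it is a limit of measures of the form \eqref{Q}. Indeed, a binary coordinate is fixed by letting $t_i$ or $s_i$ tend to $0$ or $\infty$. The height $r_0$ is confined to an interval $I$ by multiplying $g$ by the log-concave sequence $e^{-n\operatorname{dist}(r,I)}$ and letting $n\to\infty$. The same applies to $r_N$ and $f$.

By Lemma \ref{pairs} and dominated convergence, all two-dimensional marginals of each such restriction are $RR_2$. By Lemma \ref{FM} in the Appendix, each nonzero restriction is negatively associated after normalization. Now let the box exhaust the state space and pass to the marginal.
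\end{proof}

\section{Dependence in the stationary law of the open ASEP}\label{s5}
\begin{proof}[Proof of Theorem \ref{main}]
By irreducibility, $\mu$ is continuous in the parameters. The conclusions of (i) and (ii) are preserved under limits. Every parameter point with $\kappa\le0$ is a limit of points which satisfy \eqref{gen} and $\kappa\le0$. Every point with $\kappa\ge0$ is a limit of points which satisfy \eqref{gen} and either $z<1$ or $\omega zq^{N-1}>1$. So in (i) and (ii) it suffices to consider such points.

\smallskip
\emph{Proof of (i).} By Corollary \ref{pos}, a tilt of $\mu$ is a marginal of a tilt of $\Pi$. If $z<1$, the claim follows from Corollary \ref{NA}, because the factor $a^{h_N}$ in \eqref{Pi} is itself a tilt.

If $\omega zq^{N-1}>1$, we apply Lemma \ref{fun}(iv), where now $z'<1$. The numbers $\omega/\lambda_i$ are the numbers \eqref{lam} of the configuration $(1-\eta,1-\xi)$. The product $\lambda_1\cdots\lambda_N$ has the form $\mathrm{const}\cdot\prod_it_i^{\eta_i}s_i^{\xi_i}$. So Corollary \ref{NA} applies to $(1-\eta,1-\xi)$. Negative association is preserved when all the coordinates are complemented.

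\smallskip
\emph{Proof of (ii).} We use two standard facts, see \cite{KR}. A strictly positive measure on $\{0,1\}^n$ satisfies the lattice condition if it does so in each pair of coordinates, the other coordinates being fixed. Moreover, the lattice condition passes to marginals. By Corollary \ref{pos} it therefore suffices to check the pairs of coordinates of $\Pi$.

For $0\le m\le N$ define the admissible multisets
\[
\Lambda_m:=T_{1-\xi_m,1-\eta_m}\cdots T_{1-\xi_1,1-\eta_1}\emptyset,\qquad M_m:=T_{\eta_{m+1}\xi_{m+1}}\cdots T_{\eta_N\xi_N}\emptyset .
\]
Applying Lemma \ref{fun}(iii) $m$ times in \eqref{Pi}, we get
\begin{equation}\label{cut}
\Pi(\eta,\xi)=a^{h_N}z^{-h_m}P_{\Lambda_m+M_m}(z).
\end{equation}
The factor $a^{h_N}z^{-h_m}$ is a tilt, so it does not affect the lattice condition.

Take two coordinates at sites $i<j$, and let $m=i$. By Lemma \ref{chain}(ii) and (iii), changing the first coordinate from $0$ to $1$ raises $\Lambda_m$ in the order $\succeq$ and leaves $M_m$ unchanged. Changing the second from $0$ to $1$ lowers $M_m$ and leaves $\Lambda_m$ unchanged. So the required inequality is Corollary \ref{rect} with $K=\emptyset$.

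Now take the pair $(\eta_i,\xi_i)$, and let $\Lambda=\Lambda_{i-1}$ and $M=M_i$. Up to a tilt, the four values of $\Pi$ are
\[
\pi_{\eta\xi}:=\cL_{N,z}(\chi_\Lambda\,\T_{\eta\xi}\chi_M).
\]
Put
\[
\langle\phi\rangle:=\cL_{N,z}(\chi_{\Lambda+M}\,\phi),\qquad G_{\eps\eps'}:=P_{\{\omega\}+q^\eps\Lambda+q^{\eps'}M}(z).
\]
By Lemma \ref{fun}(ii),
\[
\pi_{11}=G_{01},\qquad\pi_{00}=zG_{10},\qquad\langle1-\omega x\rangle=G_{00},\qquad\langle1-x\rangle=zG_{11}.
\]
By Lemmas \ref{fun}(i) and \ref{zeros},
\[
\langle1\rangle\langle x\rangle=\kappa\,P_{\Lambda+M}(z)P_{\Lambda+M}(qz)\le0 .
\]
Hence \eqref{id} gives $\pi_{10}\pi_{01}=\langle1-ux\rangle\langle1-vx\rangle\le zG_{00}G_{11}$. By Lemma \ref{chain}(i) and Corollary \ref{rect} with $K=\{\omega\}$, we have $G_{00}G_{11}\le G_{01}G_{10}$. Thus $\pi_{10}\pi_{01}\le\pi_{11}\pi_{00}$.

\smallskip
\emph{Proof of (iii) and of the last assertion.} Suppose that $\mu$ is both associated and negatively associated. Then the products of the $\eta_i$ over two disjoint sets are uncorrelated, so $\mu$ is a product measure. By (i) and (ii), this is the case when $\kappa=0$. It remains to show that $\kappa=0$ whenever $\mu$ is a product measure.

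Let $\rho_i\in(0,1)$ be its densities, and put $o_i=\rho_i/(1-\rho_i)$ and $\theta_i=o_i/o_{i+1}$. Divide the balance equation at $\eta$ by $\mu(\eta)$. The bond $(i,i+1)$ contributes
\[
(\theta_i-q)\big((1-\eta_i)\eta_{i+1}-\theta_i^{-1}\eta_i(1-\eta_{i+1})\big),
\]
and no other term contains $\eta_i\eta_{i+1}$. Hence $\theta_i\in\{q,1\}$. The stationary current is the same through every bond and through both boundaries:
\[
J=(1-\rho_i)\rho_{i+1}(\theta_i-q)=\alpha(1-\rho_1)-\gamma\rho_1=\beta\rho_N-\delta(1-\rho_N).
\]
If $J=0$, then all $\theta_i=q$, $\gamma o_1=\alpha$ and $\beta o_N=\delta$. So $\alpha\beta=\gamma\delta q^{N-1}$ and $\kappa=0$. If $J\ne0$, then all $o_i$ have a common value $o$, and by \eqref{par} the boundary equations read
\[
(o^{-1}-c)(o^{-1}+v)=0,\qquad(o-a)(o+u)=0.
\]
So $ac=1$, and again $\kappa=0$.
\end{proof}

\section{More on the measure $\mu$}\label{s6}
\subsection{The direction of the current}
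Assume \eqref{gen} and put $Z_n:=\cL_{n,z}((\X_0+\X_1)^n1)$, which is positive by Lemmas \ref{chain} and \ref{zeros}. Formula \eqref{qcom} and Lemma \ref{fun}(i) give the known expression for the current,
\[
J=(1-q)(1-\omega zq^{N-1})\frac{Z_{N-1}}{Z_N}.
\]
Also $\rho_L-\rho_R=\frac{1-z}{(1+a)(1+c)}$. So $\kappa$ has the sign of $J(\rho_L-\rho_R)$. In these terms, $\mu$ is negatively associated when the current flows from the denser reservoir to the sparser one, and it is associated when the current flows the other way.

The first case occurs in the fan region for every $N$. In the shock region with fixed rates, the type of dependence changes from negative to positive when $\gamma\delta q^{N-1}$ drops below $\alpha\beta$.

\subsection{Concentration and scaling limits}
Moderate deviations of the number of particles in an arbitrary set of sites were estimated in \cite{SY3}, in the maximal current phase and on its boundary. For deviations from the mean, Theorem \ref{main} gives a bound which is uniform in $N$ and in the rates throughout the fan region.

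\begin{corollary}
Let $\rho_i=\mu(\eta_i=1)$. If $\kappa\ge0$, then for every nonempty $S\subset\{1,\ldots,N\}$ and $y>0$,
\[
\mu\Big(\Big|\sum_{i\in S}(\eta_i-\rho_i)\Big|\ge y\Big)\le2e^{-2y^2/|S|}.
\]
\end{corollary}
\begin{proof}
For real $\theta$ the functions $e^{\theta\eta_i}$ are all increasing or all decreasing. By negative association and Hoeffding's lemma,
\[
\mathbb E\prod_{i\in S}e^{\theta(\eta_i-\rho_i)}\le\prod_{i\in S}\mathbb E\,e^{\theta(\eta_i-\rho_i)}\le e^{\theta^2|S|/8}.
\]
Now apply Markov's inequality with $\theta=\pm4y/|S|$.
\end{proof}

Increments of the height function over disjoint intervals are increasing functions of disjoint sets of the $\eta_i$. Both kinds of association are preserved by weak limits. Hence every scaling limit taken along $\kappa\ge0$ has negatively associated increments, and every limit taken along $\kappa\le0$ has associated increments. The first statement covers, for instance, the stationary measures of the open KPZ equation which were constructed from the fan region in \cite{CK}.

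\subsection{Real stability}
Part (i) of Theorem \ref{main} cannot be strengthened to the real stability which holds for $q=1$.

\begin{example}\label{ex}
Let $N=3$, $q=\gamma=\delta=0$, $\alpha=1$ and $\beta=1/b$. Then $\kappa=1$. The configurations $000$, $001$, $010$, $100$, $011$, $101$, $110$, $111$ have the stationary weights
\[
1,\quad b,\quad b+1,\quad b+2,\quad b^2,\quad b^2+b,\quad b^2+b+1,\quad b^3 .
\]
Their generating polynomial $Z(t_1,t_2,t_3)$ satisfies
\[
\partial_1Z\,\partial_3Z-Z\,\partial_1\partial_3Z=b\,(1+bt_2+bt_2^2).
\]
For $b>4$ this is negative at $t_2=-\frac12$. For a real stable multi-affine polynomial, such expressions are nonnegative at all real points \cite{Br}. So $Z$ is not stable.
\end{example}

\appendix
\section{The Feder--Mihail argument}
The following lemma is due to Feder and Mihail \cite{FM} for binary variables. Two of our coordinates are not binary, so we give the proof.

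\begin{lemma}\label{FM}
Let $Q$ be a measure on a finite box in $\mathbb Z^n$, concentrated on a set where $X_1+\dots+X_n$ is constant. Suppose that all two-dimensional marginals of the restriction of $Q$ to any sub-box are $RR_2$. Then every nonzero restriction of $Q$ to a sub-box is negatively associated after normalization.
\end{lemma}
\begin{proof}
Both steps are inductions on the number of points of the box. We use the following observation. If $X_j$ is not constant and $\Cov(F,X_j)\ge0$, then $\Cov(F,\mathbf 1_S)\ge0$ for some event $S=\{X_j\ge l\}$ whose probability lies in $(0,1)$. This holds because $X_j$ is a constant plus a sum of such indicators.

\emph{Step 1. If $F$ is increasing and does not depend on $X_i$, then $\mathbb E(F\mid X_i=k)$ is nonincreasing on the support of $X_i$.}

Let $k<k'$ be in this support, and let $\mathbb P$ and $\mathbb P'$ be the conditional laws given $X_i=k$ and $X_i=k'$. The $RR_2$ property gives
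\begin{equation}\label{dom}
\mathbb P'(X_j\ge l)\le\mathbb P(X_j\ge l)\qquad\text{for all }j\ne i\text{ and all }l.
\end{equation}
If $\mathbb P'$ is a point mass at $x'$, then by \eqref{dom} we have $X_j\ge x'_j$ for all $j\ne i$, $\mathbb P$-almost surely. So $\mathbb E'F\le\mathbb EF$.

Otherwise, some coordinate is not constant under $\mathbb P'$. Under $\mathbb P'$ the covariances of $F$ with the $X_j$, $j\ne i$, sum to zero. So there is an event $S=\{X_j\ge l\}$, $j\ne i$, with $0<\mathbb P'(S)<1$ and $\mathbb E'(F\mid S)\ge\mathbb E'(F\mid S^c)$. By \eqref{dom}, and then by the induction hypothesis on the sub-boxes $S$ and $S^c$,
\[
\mathbb E'F\le\mathbb P(S)\,\mathbb E'(F\mid S)+\mathbb P(S^c)\,\mathbb E'(F\mid S^c)\le\mathbb EF .
\]

\emph{Step 2.} Let $F$ and $G$ be increasing and depend on disjoint sets of coordinates. We may assume that $F$ is not almost surely constant. Let $I$ be its set of coordinates. By Step 1, $\Cov(F,X_j)\le0$ for $j\notin I$. The sum of these covariances over all $j$ is zero, so $\Cov(F,X_j)\ge0$ for some nonconstant $X_j$ with $j\in I$.

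Choose $S=\{X_j\ge l\}$ as in the observation. By Step 1, $\Cov(G,\mathbf 1_S)\le0$. Therefore
\[
\Cov(F,G)=\mathbb E\Cov(F,G\mid\mathbf 1_S)+\frac{\Cov(F,\mathbf 1_S)\Cov(G,\mathbf 1_S)}{\operatorname{Var}\mathbf 1_S}\le0,
\]
where the first term is nonpositive by the induction hypothesis.
\end{proof}

\end{document}
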